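Claude

*Autonomous unpublished manuscript*

# Phase Separation in the One-Dimensional Fermi Gas with Unequal Masses

**Abstract.** Fermions of several species move on a circle, and unlike particles repel through a delta potential of strength $g$. When the masses are equal the model is solvable, and there is no separation of the species for any finite $g$. We show that when the masses differ, by however little, the species separate completely once $g$ exceeds a fixed multiple of the density. The ground state energy is then, up to a bounded error, that of free Fermi gases in disjoint arcs, and the expected number of domains stays bounded in the thermodynamic limit. The proof rests on a sharp inequality for nonintersecting Brownian paths with unequal diffusion constants. We also find the growth of the survival exponent for many such paths on the line, and show that they obey the semicircle law.

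## I. Introduction

Impenetrable quantum particles on a line and nonintersecting Brownian paths are described by the same operator, the inverse masses of the particles being the diffusion constants of the paths. When these are all equal, the ground state and the transition probabilities are determinants [13, 15], and a great deal can be computed. When they are unequal the reflection principle fails and the determinants are lost. There is then a new question, since the energy depends on the order in which the particles stand. Which order is preferred?

The model is the following. There are $n$ particles on a circle of length $L$, with density $\rho=n/L$. Each belongs to one of finitely many species, and different species have different masses. The Hamiltonian is

$$H=-\sum_{i=1}^n\frac1{2m_i}\,\partial_i^2+g\sum_{i<j,\ m_i\ne m_j}\delta(x_i-x_j),\tag{1.1}$$

defined by its quadratic form on wave functions antisymmetric within each species. One way to avoid the repulsion is to give each species an arc of its own. With the best choice of arcs the energy is, to leading order,

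$$E_{\rm sep}=\frac{\pi^2}{6L^2}\Big(\sum_{i=1}^n m_i^{-1/3}\Big)^3.\tag{1.2}$$

For two species of equal mass this is not what happens. Lieb and Mattis [18] showed that the ground state in one dimension has the lowest possible spin, and the exact solution of Gaudin and Yang [12, 25] gives an energy per particle below that of (1.2) for every finite $g$. At the other extreme, Cui and Ho [4] showed that for fixed repulsion the mixture separates if the mass ratio is large enough. The lattice theorems of Freericks, Lieb and Ueltschi [11] and Ueltschi [23] are in the same regime, with one species immobile or nearly so. For trapped systems of a few particles there are numerical studies [6, 20] and perturbation theory in the mass difference [24].

Cui and Ho also drew a phase diagram for (1.1). They inferred that its boundaries run into the point of equal masses as $g\to\infty$, because at that point all orders have the same energy. This predicts that every mass imbalance causes separation at strong repulsion. The degeneracy alone does not decide the matter, since on the circle all orders still have the same energy to first order in the mass difference. We know of no proof, even for $g=\infty$.

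We prove the prediction here. Let $I=I(x)$ be the number of *interfaces*, that is, of pairs of neighbors on the circle belonging to different species. *There are positive constants $g_0,c,C$, depending only on the masses of the species, such that for $g_0\rho\le g\le\infty$ and all particle numbers*

$$H\ \ge\ E_{\rm sep}+\rho^2\,(c\,I-C),\qquad \inf{\rm spec}\,H\ \le\ E_{\rm sep}+C\rho^2.\tag{1.3}$$

The first inequality is between quadratic forms. So the ground state energy is $E_{\rm sep}+O(\rho^2)$, and in any ground state the expected number of interfaces is at most $2C/c$, no matter how large $n$ is. More generally, a state whose energy exceeds the minimum by $o(n)\rho^2$ has $o(n)$ expected interfaces.

The first step, in Section II, is to show that impenetrable particles with arbitrary masses, in any order, have energy at least

$$(1-n^{-2})\,E_{\rm sep}.\tag{1.4}$$

This is an equality for equal masses. To prove it we run all cyclic relabelings of a system of nonintersecting paths with the same noise, and average them. The average is a system of nonintersecting paths with equal diffusion constants, for which the determinant is available again. The idea of adding controlled diffusions driven by one Brownian motion is Borell's [1], who used it for inequalities of Brunn–Minkowski type. What makes the result sharp here is a particular choice of the diffusion constants, which are not the inverse masses.

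The argument leaves a remainder, and in Section III we show that each interface contributes a fixed amount to it. In Section IV we pass to finite $g$ and complete the proof of (1.3).

Section V concerns $N$ Brownian paths on the line. With equal diffusion constants, the probability that no two have met by time $t$ decays like $t^{-N(N-1)/4}$ (Fisher [8]). With unequal constants the exponent was found for $N=3$ by Fisher and Gelfand [9], and there is an expansion about two space dimensions due to Cardy and Katori [2]. We show that if the diffusion constants form a stationary ergodic sequence, the exponent is asymptotic to a constant times $N^2$. The constant is larger than $1/4$ unless they are all equal, and the paths obey the semicircle law in every case.

We do not obtain a useful value of $g_0$, which must tend to infinity as two of the masses approach each other. Nor do we show that each species occupies exactly one arc, only that the expected number of arcs is bounded.

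## II. An inequality for nonintersecting paths

Take $n\ge3$ and any positive numbers $\sigma_1,\ldots,\sigma_n$. We think of $m_i=\sigma_i^{-2}$ as the masses, and write

$$s_i=\sigma_i^{2/3}=m_i^{-1/3}.$$

The ordered configurations on the circle form the chamber

$$\Omega_L=\{x_1<\cdots<x_n<x_1+L\},$$

in which points differing by $(L,\ldots,L)$ are identified. We extend the labels by $x_{i+n}=x_i+L$, and extend all other sequences periodically. The gaps are $G_i=x_{i+1}-x_i$.

Denote by $E(\sigma,L)$ the lowest Dirichlet eigenvalue of $-\frac12\sum\sigma_i^2\partial_i^2$ on $\Omega_L$, and by $\psi$ the positive normalized eigenfunction. The eigenvalue is simple, so $\psi$ is translation invariant and is a function of the gaps. Define

$$\ell_i=\Big(\int(\partial_i\psi)^2\Big)^{-1/2},\qquad u_i=\ell_i\,\partial_i\log\psi .$$

Then

$$E(\sigma,L)=\frac12\sum_i\frac{s_i^3}{\ell_i^2},\qquad \int u_i^2\,\psi^2=1.\tag{2.1}$$

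When all $\sigma_i=1$ the eigenfunction is a determinant of exponentials. It is convenient to take the length to be

$$L_0=\pi\sqrt{(n^2-1)/3},$$

for then the eigenfunction

$$\varphi={\rm const}\prod_{1\le i<j\le n}\sin\frac{\pi(x_j-x_i)}{L_0}$$

satisfies $-\Delta\varphi=n\varphi$. By cyclic symmetry the functions $v_i=\partial_i\log\varphi$ all satisfy $\int v_i^2\varphi^2=1$.

We use two facts about diffusions. The first is a theorem of Meyer and Zheng [19] (see also [3]). Let $f\ge0$ be a continuous function in $H^1(\mathbb R^d)$, smooth where it is positive, with $\int f^2=1$. Then Brownian motion with drift $\nabla\log f$ and initial law $f^2$ never reaches the zeros of $f$, and it is stationary and reversible.

After a linear change of variables this applies to the gaps of the solutions of

$$dX_i=\ell_i\,(dW_i+u_i(X)\,dt),\qquad dY_i=dW_i+v_i(Y)\,dt,\tag{2.2}$$

with initial laws $\psi^2$ and $\varphi^2$. Here the $W_i$ are independent standard Brownian motions. Thus $X$ stays in $\Omega_L$, $Y$ stays in $\Omega_{L_0}$, and the gaps of each are stationary. The drifts are smooth inside the chambers, so these are strong solutions and are pathwise unique. The process $Y$ is Dyson's Brownian motion on the circle [7].

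The second fact is the entropy bound of Föllmer [10] (see also [17]). If $dZ=dW+w\,dt$ with $w$ adapted, the law of $Z$ on $[0,T]$ has relative entropy at most $\frac12\mathbb E\int_0^T|w|^2dt$ with respect to Brownian motion with the same initial law.

Suppose such a $Z$ stays in $\Omega_\Lambda$. The relative entropy is then at least minus the logarithm of the probability that Brownian motion stays there until time $T$. The lowest eigenvalue of $-\frac12\Delta$ on $\Omega_\Lambda$ is $\frac n2(L_0/\Lambda)^2$, so this probability is at most a constant times $e^{-nT(L_0/\Lambda)^2/2}$. Hence

$$\liminf_{T\to\infty}\ \frac1{nT}\int_0^T\sum_i\mathbb E\,w_i^2\,dt\ \ge\ (L_0/\Lambda)^2.\tag{2.3}$$

Now we construct the process to which this will be applied. For $j=0,\ldots,n-1$ let $X^{(j)}$ be a copy of $X$ in which particle $k$ is driven by $W_{k-j}$. The initial positions of these copies and of $Y$ are independent of each other and of the $W_i$. With $\bar\ell=n^{-1}\sum\ell_i$, set

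$$Z_i=\frac1{2n\bar\ell}\sum_{j=0}^{n-1}X^{(j)}_{i+j}+\frac12\,Y_i .$$

Every term is increasing in $i$. So $Z$ stays in $\Omega_\Lambda$, where

$$\Lambda=\frac{L}{2\bar\ell}+\frac{L_0}2,\qquad\text{that is,}\qquad \frac{L_0}{\Lambda}=\frac{2q}{1+q},\quad q=\frac{\bar\ell L_0}{L}.$$

Every term of $Z_i$ is driven by $W_i$, and the coefficients add up to one. So $dZ_i=dW_i+w_i\,dt$ with

$$w_i=\sum_j\frac{\ell_{i+j}}{n\bar\ell}\cdot\frac{u_{i+j}(X^{(j)})+v_i(Y)}2 .$$

This is a convex combination. We use the convexity of the square, the identity

$$\Big(\frac{u+v}2\Big)^2=\frac{u^2+v^2}2-\frac{(u-v)^2}4,$$

and the fact that all the $u$'s and $v$'s have mean square one.

The law of the gaps of $Y$ is unchanged by a cyclic shift of labels. Therefore the mean square of $u_{i+j}(X^{(j)})-v_i(Y)$ at time $t$ depends only on $k=i+j$. It equals

$$D_k(t)=\mathbb E\,\big(u_k(X(t))-v_k(Y(t))\big)^2,$$

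where $X=X^{(0)}$. We obtain

$$\mathbb E\,w_i(t)^2\le1-\frac1{4n\bar\ell}\sum_k\ell_kD_k(t).$$

Since $D_k(t)\le4$, there is a sequence $T\to\infty$ along which all the averages $T^{-1}\int_0^TD_k(t)\,dt$ converge. Call the limits $D_k$. Then (2.3) gives

$$\frac1{4n\bar\ell}\sum_k\ell_kD_k\le1-\frac{4q^2}{(1+q)^2}=\frac{(1-q)(1+3q)}{(1+q)^2}.$$

It follows that $q\le1$, and then that the right side is at most $2(1-q)$. Since $n\bar\ell=q\,nL/L_0$, we have shown

$$\sum_k\ell_k+\frac18\sum_k\ell_kD_k\ \le\ \frac{nL}{L_0}.\tag{2.4}$$

The masses do not appear in (2.4). To bring them back, write

$$\lambda=\frac{nL}{L_0\sum s_i},\qquad \ell_i=\lambda\,s_i\,r_i,\qquad \Phi(r)=\frac1{r^2}+2r-3=\frac{(r-1)^2(2r+1)}{r^2}.$$

Then (2.4) says that $\sum s_ir_i(1+D_i/8)\le\sum s_i$, while (2.1) says that

$$2\lambda^2E(\sigma,L)=\sum s_i\,\big(\Phi(r_i)+3-2r_i\big).$$

Combining these and evaluating $\sum s_i/2\lambda^2$, we find

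$$E(\sigma,L)\ \ge\ (1-n^{-2})\,\frac{\pi^2}{6L^2}\Big(\sum s_i\Big)^3+\frac1{2\lambda^2}\sum_i s_i\Big(\Phi(r_i)+\frac{r_iD_i}4\Big).\tag{2.5}$$

The last sum is nonnegative, and this proves the bound (1.4).

## III. The cost of an interface

In the next section the masses will be perturbed, so we need a statement which is not tied to a finite set of them. Fix positive numbers $a,b,d$ and assume

$$n\le L,\qquad s_i\le b,\qquad \sum s_i\ge aL.\tag{3.1}$$

Call $k$ a *$d$-interface* if $s_k$, $s_{k+1}$ and $|s_k-s_{k+1}|$ are all at least $d$, and let $I_d$ be the number of these. We shall show that

$$E(\sigma,L)\ \ge\ \frac{\pi^2}{6L^2}\Big(\sum s_i\Big)^3+c_1I_d-C_1,\tag{3.2}$$

where $c_1>0$ and $C_1$ depend only on $a,b,d$.

Unless indicated otherwise, constants in this section depend only on these three numbers, and $\|\cdot\|$ is the root mean square. By (3.1), $n$, $L$ and $\sum s_i$ are comparable, so $\lambda$ is bounded above and below. We may assume that $n$ is large, since for bounded $n$ the inequality holds with a suitable $C_1$.

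The idea is this. If $D_k$ and $D_{k+1}$ are small, then $X_k$ and $X_{k+1}$ follow $Y_k$ and $Y_{k+1}$, magnified by the factors $\ell_k$ and $\ell_{k+1}$. The two Dyson particles stay close together but wander far. If the factors were different, the gap between $X_k$ and $X_{k+1}$ could not stay bounded. So there are two things to establish, one about gaps and one about wandering.

The first is that for every $k$

$$\|X_{k+1}-X_k\|\le C,\qquad\|Y_{k+1}-Y_k\|\le C.\tag{3.3}$$

Write $E=E(\sigma,L)$, let $Q$ be the corresponding quadratic form, and set $\chi=(G_k-1)_+$. The eigenvalue equation gives

$$Q(\chi\psi)-E\int\chi^2\psi^2=\frac12\sum_i\sigma_i^2\int(\partial_i\chi)^2\psi^2\le b^3.$$

The function $\chi\psi$ is translation invariant and vanishes unless

$$x_{k+1}<\cdots<x_{k+n}<x_{k+1}+L-1.$$

This is the chamber for a circle of length $L-1$. By scaling,

$$Q(\chi\psi)\ge E\,\Big(\frac L{L-1}\Big)^2\int\chi^2\psi^2\ge\Big(E+\frac{2E}L\Big)\int\chi^2\psi^2.$$

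Hence $\int\chi^2\psi^2\le b^3L/2E$, which is bounded by (2.5). The same argument applies to $\varphi$, and (3.3) follows.

The second is that *for every $A$ there are $\tau$ and $n_0$, depending only on $A$, such that*

$$\|Y_k(\tau)-Y_k(0)\|\ge A\qquad(n\ge n_0).\tag{3.4}$$

For the infinite Dyson gas, the logarithmic growth of this mean square displacement was found by Spohn [22]. We need only the weaker statement, but uniformly in $n$, and give a proof of Mermin–Wagner type.

Take $k=0$. Let $\eta$ be a finitely supported real sequence on $\mathbb Z$ with $\eta_0=1$ and $\sum\eta_i=0$. For $n$ larger than the width of its support, set

$$f=Y_0-\frac1n\sum_{i=0}^{n-1}Y_i,\qquad F=\sum\eta_iY_i,\qquad V=\sum\eta_i\,v_i(Y).$$

All three are functions of the gaps. Since $F$ is a fixed linear combination of finitely many gaps, (3.3) gives $\|F\|\le C_\eta$ independently of $n$.

Let $\mathcal G$ be the generator of the gap process, which is self-adjoint on $L^2(\varphi^2)$, and let $P_t=e^{t\mathcal G}$. We have $\sum v_i=0$, so Itô's formula gives $\mathcal Gf=v_0$ and $\mathcal GF=V$. Integration by parts gives

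$$\langle f,V\rangle=-\tfrac12,\qquad\langle f,-\mathcal Gf\rangle=\tfrac12(1-n^{-1}).$$

By the Schwarz inequality for the form of $-\mathcal G$ and the spectral theorem,

$$|\langle P_\tau f,V\rangle|=|\langle f,\mathcal GP_\tau F\rangle|\le\langle f,-\mathcal Gf\rangle^{1/2}\,\langle P_\tau F,-\mathcal GP_\tau F\rangle^{1/2}\le C_\eta\,\tau^{-1/2}.$$

With $\tau=16C_\eta^2$ it follows that $\mathbb E\,[(f(\tau)-f(0))\,V(0)]\ge1/4$. The center of mass is a Brownian motion with variance $t/n$, and so

$$\|Y_0(\tau)-Y_0(0)\|\ge\frac1{4\|V\|}-\sqrt{\tau/n}.\tag{3.5}$$

It remains to choose $\eta$ so that $\|V\|$ is small. Extend $\eta$ periodically and write $\partial_\eta=\sum_{i=1}^n\eta_i\partial_i$. Since $\varphi$ vanishes on the boundary, $\int\partial_\eta^2(\varphi^2)=0$, and this says that $\|V\|^2=-\frac12\int\varphi^2\,\partial_\eta^2\log\varphi$. The partial fraction expansion of $\csc^2$ turns it into

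$$\|V\|^2=\frac12\sum_{i=1}^n\sum_{j=1}^\infty(\eta_{i+j}-\eta_i)^2\ \mathbb E\,(Y_{i+j}-Y_i)^{-2}.$$

Hardy's inequality in the variable $x_{i+1}$ gives

$$\mathbb E\,(Y_{i+1}-Y_i)^{-2}\le4\int(\partial_{i+1}\varphi)^2=4.$$

By Jensen's inequality, then, $\mathbb E\,(Y_{i+j}-Y_i)^{-2}\le4/j^2$.

When $j$ is less than $n$ minus the width of the support, the sum over $i$ is the same as for the original sequence on $\mathbb Z$. The remaining $j$ contribute $O(1/n)$, with a constant depending on $\eta$. Now use Parseval's identity and the inequality $\sum_j4j^{-2}\sin^2(j\theta/2)\le\pi|\theta|$. With $\hat\eta(\theta)=\sum_{j\in\mathbb Z}\eta_je^{ij\theta}$ we get

$$\|V\|^2\le\int_{-\pi}^{\pi}|\theta|\,|\hat\eta(\theta)|^2\,d\theta+O(1/n).$$

The conditions on $\eta$ are that $\hat\eta$ has mean one and vanishes at $\theta=0$. Consider the function of mean one which is a multiple of $1/|\theta|$ on $\varepsilon\le|\theta|\le1$ and zero elsewhere. For it the integral is $O(1/\log\varepsilon^{-1})$. It can be approximated in $L^2$ by even real trigonometric polynomials satisfying the two conditions. So $\|V\|$ can be made as small as we please for all large $n$, and (3.4) follows from (3.5).

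We can now prove (3.2). Let $k$ be a $d$-interface. We claim that the terms $i=k$ and $i=k+1$ of the last sum in (2.5) add up to at least a positive constant.

If $r_k$ or $r_{k+1}$ differs from 1 by more than $\min(1/2,\,d/4b)$, the term with $\Phi$ does this. Otherwise $r_k,r_{k+1}\ge1/2$, the numbers $\ell_k$ and $\ell_{k+1}$ are bounded, and

$$|\ell_{k+1}-\ell_k|\ge\lambda d/2 .$$

In this case let $\Delta$ denote the increment over a time interval $[t,t+\tau]$. By (2.2),

$$\Delta X_i=\ell_i\,\Delta Y_i+\ell_i\int_t^{t+\tau}(u_i-v_i)\,dt'.$$

Subtracting the equation for $k$ from that for $k+1$ gives

$$\begin{aligned}(\ell_{k+1}-\ell_k)\,\Delta Y_k={}&\Delta(X_{k+1}-X_k)-\ell_{k+1}\,\Delta(Y_{k+1}-Y_k)\\&-\int_t^{t+\tau}\big[\ell_{k+1}(u_{k+1}-v_{k+1})-\ell_k(u_k-v_k)\big]\,dt'.\end{aligned}$$

Take mean squares and use (3.3), (3.4) and the Schwarz inequality. This gives

$$A^2\le C+C\,\tau\int_t^{t+\tau}\big(D_k(t')+D_{k+1}(t')\big)\,dt',$$

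with $C$ independent of $A$, $\tau$ and $t$. Choose $A^2=C+1$, which fixes $\tau$ and $n_0$. Then average over $t\in[0,T]$ and let $T\to\infty$ along our sequence. The result is

$$D_k+D_{k+1}\ge\frac1{C\tau^2},$$

which proves the claim.

Each particle belongs to at most two interfaces. The term with $n^{-2}$ in (2.5) is bounded, by (3.1). This completes the proof of (3.2).

## IV. Finite repulsion

By scaling we may take $L=n$, so that $\rho=1$. Constants now depend only on the masses of the species.

The upper bound in (1.3) is a computation. Suppose species $\alpha$ has $n_\alpha\ge1$ particles, and give it an arc of length $Ln_\alpha s_\alpha/\sum s_i$. Fill the lowest $n_\alpha$ Dirichlet states of that arc. The interaction vanishes and the energy is

$$\frac{\pi^2}{6L^2}\Big(\sum s_i\Big)^2\sum_\alpha s_\alpha\,\frac{(n_\alpha+\frac12)(n_\alpha+1)}{n_\alpha}\ \le\ E_{\rm sep}+C .$$

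For the lower bound we may assume that $n\ge4$, since $H\ge0$. We may also assume that $g$ is finite, since the form increases with $g$.

The cyclic orders of the particles divide the configuration space into sectors. After relabeling, each sector is a copy of $\Omega_L$ with some sequence $\sigma$, and $I$ is constant on it. Let $K$ be the set of $k$ for which particles $k$ and $k+1$ are unlike, so that $|K|=I$.

A wave function $\Psi$ vanishes on the faces $G_k=0$ with $k\notin K$, by antisymmetry. (This is the only use we make of the statistics.) Each of the other faces is shared by two sectors. So the form of $H$ is the sum over sectors of

$$Q_g(\Psi)=\frac12\sum_i\sigma_i^2\int|\partial_i\Psi|^2+\frac g2\sum_{k\in K}\int\delta(G_k)\,|\Psi|^2,$$

where the last integral is taken with full weight over the face. It is enough to show that on each sector

$$Q_g(\Psi)\ge\big(E_{\rm sep}+\tfrac12c_1I-C_1\big)\int|\Psi|^2.\tag{4.1}$$

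Let $b$ be the largest of the $s_\alpha$. Let $2d$ be the smallest of the $s_\alpha$ and of the differences $|s_\alpha-s_{\alpha'}|$ for $\alpha\ne\alpha'$, and let $a=d/2$. These determine $c_1$ and $C_1$ in (3.2). We shall choose a small $\varepsilon$, then a small $\beta$, and then take $g$ large.

First we trade the boundary terms for a potential. On any interval $(0,M)$, with no condition at $M$, an integration by parts gives

$$\int_0^M\frac{|f(x)|^2}{(x+1/g)^2}\,dx\le4\int_0^M|f'(x)|^2dx+2g\,|f(0)|^2.$$

For each $k\in K$ we apply this in the variable $x_{k+1}$ and multiply by $\varepsilon\le1/4$. We obtain

$$Q_g(\Psi)\ge Q'(\Psi)+\varepsilon\sum_{k\in K}\int\frac{|\Psi|^2}{(G_k+1/g)^2}.\tag{4.2}$$

Here $Q'$ is the kinetic energy with $\sigma_{k+1}^2$ replaced by $\sigma_{k+1}^2-8\varepsilon$ for each $k\in K$. This lowers at most $I$ of the $s_i$, each by $O(\varepsilon)$. We take $\varepsilon$ so small that none is lowered by more than $d$.

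Next we localize. Define

$$\vartheta(G)=\frac\pi2\,\min\Big\{1,\ \frac{\log(1+gG)}{\log(1+g\beta)}\Big\},$$

and for each $S\subset K$

$$\chi_S=\prod_{k\in S}\cos\vartheta(G_k)\prod_{k\in K\setminus S}\sin\vartheta(G_k).$$

Then $\sum_S\chi_S^2=1$, and $\sum_S(\partial_i\chi_S)^2=\sum_{k\in K}(\partial_i\vartheta(G_k))^2$. So the usual localization formula gives

$$Q'(\Psi)\ge\sum_SQ'(\chi_S\Psi)-b^3\sum_{k\in K}\int\vartheta'(G_k)^2\,|\Psi|^2 .$$

Take $g$ so large that

$$g\ge1/\beta,\qquad \frac{\pi^2b^3}{4\log^2(1+g\beta)}\le\frac\varepsilon2.\tag{4.3}$$

Then the error uses up at most half of the potential in (4.2). On the support of $\chi_S$ we have $G_k+1/g\le2\beta$ for every $k\in S$. Therefore

$$Q_g(\Psi)\ge\sum_S\Big[Q'(\chi_S\Psi)+\frac{\varepsilon\,|S|}{8\beta^2}\int|\chi_S\Psi|^2\Big].\tag{4.4}$$

We show that each bracket is at least $(E_{\rm sep}+\frac12c_1I-C_1)\int|\chi_S\Psi|^2$. If $|S|\ge n/4$ the second term alone does this for small $\beta$, because $E_{\rm sep}+c_1I=O(n)$.

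Suppose $|S|<n/4$. Join particles $k$ and $k+1$ for every $k\in S$. This divides the particles into $n-|S|$ clusters. As coordinates take the gaps $G_k$ with $k\in S$, and the position of the first particle of each cluster.

Hold those gaps fixed. The function $\chi_S\Psi$ vanishes on every face $G_k=0$ with $k\notin S$. So, extended by zero, it is a function of the cluster positions which satisfies the Dirichlet condition on the chamber for $n-|S|$ particles on the circle of length $L$.

The derivative with respect to the position of a cluster is the sum of the $\partial_i$ over its members. If $m_i'$ are the masses in $Q'$, then by the Schwarz inequality

$$\sum_i\frac{|\partial_if|^2}{m_i'}\ge\frac{|\sum_i\partial_if|^2}{\sum_im_i'},$$

the sums being taken over the cluster. Thus $Q'$ is bounded below by the kinetic energy of the clusters, each having the total mass of its members. Denote the corresponding values of $s$ by $s'$.

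At most $2|S|$ particles belong to clusters with more than one member. So there are at least $n/2$ single particles, each with $s'\ge d$, and (3.1) holds. Moreover

$$\sum s'\ge\sum s_i-C\varepsilon I-2b\,|S|.$$

Every $k\in K$ for which none of $k-1,k,k+1$ is in $S$ gives a $d$-interface of the new system, and there are at least $I-3|S|$ of these. We apply (3.2) and then integrate over the gaps that were held fixed. This gives

$$Q'(\chi_S\Psi)\ge\Big(E_{\rm sep}-C_2\,(\varepsilon I+|S|)+c_1(I-3|S|)-C_1\Big)\int|\chi_S\Psi|^2,$$

where $C_2$ is independent of $\varepsilon$, $\beta$ and $g$.

Now choose $\varepsilon$ so that also $C_2\varepsilon\le c_1/2$. Then choose $\beta$ so that also $\varepsilon/8\beta^2\ge C_2+3c_1$. Finally choose $g_0$ so that (4.3) holds for $g\ge g_0$. Each bracket in (4.4) then has the required lower bound. Summing over $S$ gives (4.1), and the proof of (1.3) is complete.

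## V. Dissimilar vicious walkers

Let $\sigma_1,\sigma_2,\ldots$ be a stationary ergodic sequence, bounded above and away from zero. A periodic pattern with a random starting point is an example. Statements below hold for almost every realization, and $\langle\cdot\rangle$ denotes the mean over the sequence. We keep $m_i=\sigma_i^{-2}$ and set $\mu=\langle m\rangle$.

Consider independent Brownian motions on the line with variances $\sigma_1^2t,\ldots,\sigma_N^2t$, started in increasing order. The cone $x_1<\cdots<x_N$ carries a positive homogeneous function $h$ which vanishes on the boundary and is annihilated by $\sum\sigma_i^2\partial_i^2$. The probability that no two paths have met by time $t$ is asymptotic to a constant times $t^{-\theta_N}$, where $2\theta_N$ is the degree of $h$ [5].

The function $\Psi_N=h\,e^{-\sum m_ix_i^2/4}$ is the Dirichlet ground state on the cone of

$$\mathcal H=\sum_{i=1}^N\Big(-\frac{\sigma_i^2}2\,\partial_i^2+\frac{m_i}8\,x_i^2\Big),$$

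with eigenvalue $\theta_N+N/4$. Once normalized, $\Psi_N^2$ is the density at time 1 of the paths started at the origin and conditioned never to meet.

We shall show that there is a constant

$$\kappa\ge\frac{\pi^2}6\,\langle\sigma^{2/3}\rangle^3\tag{5.1}$$

such that

$$\lim_{N\to\infty}\frac{\theta_N}{N^2}=\frac{\sqrt{6\kappa\mu}}{4\pi}\ \ge\ \frac14\sqrt{\langle\sigma^{2/3}\rangle^3\,\langle\sigma^{-2}\rangle}.\tag{5.2}$$

We shall also show that under $\Psi_N^2$ the empirical distribution of the $x_i/\sqrt N$ converges in probability to the semicircle law of radius $R$, where $R^4=96\kappa/\pi^2\mu$. By Jensen's inequality the right side of (5.2) exceeds $1/4$ unless the sequence is constant.

Let $A(i,j)^3$ be the lowest Dirichlet eigenvalue of the kinetic energy for particles $i+1,\ldots,j$, in that order, in an interval of length one. We have

$$A(i,j-1)+A(j,k)\ \le\ A(i,k)\ \le\ A(i,j)+A(j,k).$$

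For the upper bound, put the two groups in adjacent intervals. For the lower bound, drop the kinetic energy of particle $j$ and hold it fixed. In both cases one uses the fact that the minimum of $A^3/y^2+A'^3/(1-y)^2$ over $0<y<1$ is $(A+A')^3$.

By Kingman's subadditive ergodic theorem [16], $A(0,N)/N$ converges to a constant, which we call $\kappa^{1/3}$. The two inequalities then show that

$$A(i,j)/N\to\kappa^{1/3}(v-u)\qquad\text{when } i/N\to u,\ \ j/N\to v.\tag{5.3}$$

Ordered configurations in an interval are also ordered configurations on the circle of the same length, so (5.1) follows from (2.5).

Let $\xi(u)$, $0\le u\le1$, be the quantile function of the semicircle law of radius $R$, and set $p=2\kappa/\xi'^3$. Direct computation, using the value of $R$, gives $p'=-\mu\xi/4$ and $p(0)=p(1)=0$. It also gives

$$\frac\mu8\int_0^1\xi^2\,du=\kappa\int_0^1\frac{du}{\xi'^2}=e,\qquad\text{where }\ 2e=\frac{\sqrt{6\kappa\mu}}{4\pi}.$$

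For an upper bound, divide the particles into $J$ consecutive groups of nearly equal size. Put the $j$th group in its ground state in the interval with endpoints $\sqrt N\,\xi((j-1)/J)$ and $\sqrt N\,\xi(j/J)$. Use (5.3) and the ergodic theorem, letting $N\to\infty$ and then $J\to\infty$. This gives $\theta_N\le(2e+o(1))N^2$.

For a lower bound, let $\xi_i=\sqrt N\,\xi(i/N)-\zeta$, with $\zeta$ chosen so that $\sum m_i\xi_i=0$. By the ergodic theorem $\zeta=o(\sqrt N)$. Summation by parts gives

$$\sum\frac{m_i}8x_i^2=\sum\frac{m_i}8(x_i-\xi_i)^2-\sum\frac{m_i}8\xi_i^2+\sum_{i<N}p_i\,(x_{i+1}-x_i),$$

where

$$p_i=\frac14\sum_{j>i}m_j\xi_j=N^{3/2}\big(p(i/N)+o(1)\big)$$

uniformly in $i$. The $p_i$ are nonnegative, since the $\xi_j$ increase.

Hold fixed $J+1$ particles with nearly equally spaced labels, including the first and last, and drop their kinetic energy. Suppose two consecutive ones are a distance $y$ apart. Let $A$ belong to the group between them, and let $P$ be the smallest $p_i$ for the gaps between them. The kinetic energy of the group and the terms with $p_i$ together contribute at least

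$$A^3/y^2+Py\ \ge\ 3\cdot4^{-1/3}A\,P^{2/3}.$$

By (5.3), as $N\to\infty$ and then $J\to\infty$ the sum of these over the groups is

$$\Big(3\cdot4^{-1/3}\kappa^{1/3}\int_0^1p^{2/3}du+o(1)\Big)N^2=(3e+o(1))N^2 .$$

Since $\sum m_i\xi_i^2/8=(e+o(1))N^2$, we have shown

$$\mathcal H\ \ge\ (2e-o(1))\,N^2+\sum\frac{m_i}8(x_i-\xi_i)^2 .$$

Together with the upper bound this proves (5.2). Taking expectations in $\Psi_N$ shows further that the mean of

$$\frac1N\sum_i\Big(\frac{x_i}{\sqrt N}-\xi(i/N)\Big)^2$$

tends to zero, and this gives the semicircle law.
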